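# Approximate Capacity of the Discrete-Time Poisson Interference Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** At a photon-counting receiver an interferer adds a signal, which may be decoded and removed, and shot noise, which cannot be removed. We determine what this costs in the two-user discrete-time Poisson interference channel. For the symmetric channel we give the sum capacity in closed form to within a universal constant, for every direct gain $a$, cross gain $b$ and dark current. The formula contains a term with no Gaussian counterpart: when $b=a^{3/4}$ and the dark current is fixed, the sum capacity is $\frac12\log a+2\log\log\log a+O(1)$. This term is achieved by hopping among amplitudes and leaving a few binary digits of each input empty. For arbitrary gains we characterize the whole capacity region to within $\log\log(2+\rho)+O(1)$ bits per user, where $\rho$ is the largest ratio of a gain to one plus the dark current at its receiver. We show that a gap of this order cannot be avoided for our approximating region.

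## I. Introduction

The Poisson channel is the basic model of direct-detection optical communication. Its capacity is known exactly in continuous time [1], and that model has been extended to multiple-access [3] and broadcast [4] channels. When bandwidth is limited, the intensity is held constant over each symbol and the receiver observes one photon count per symbol. The capacity of this discrete-time channel grows like half the logarithm of the intensity [2].

Much less is known when two such links interfere. Lai, Liang and Shamai [5] studied the continuous-time Poisson interference channel. They found its capacity region under strong interference, and the sum capacity of the one-sided channel when the cross gain is small enough or large enough. In the other regimes they gave inner and outer bounds. For the discrete-time channel, to our knowledge, even the growth rate of the sum capacity at high intensity has not been determined.

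The corresponding Gaussian question was answered by Etkin, Tse and Wang [6], who showed that a simple Han–Kobayashi scheme [9] is within one bit of capacity. Telatar and Tse [7] extended the method to channels in which a receiver that knows its own input can recover a noisy copy of the interference whose law does not depend on that input. Zhang and Chaaban [8] obtained constant-gap results for optical intensity channels with signal-independent Gaussian noise. These results do not cover the Poisson channel. There, the amount of interference that a receiver can resolve depends on its own transmitter's current symbol, which the interferer does not know.

Our first result is an explicit region that approximates the capacity region for all gains and dark currents (Theorem 4.2). It is achievable up to a constant by superposition coding with coordinated power control. The capacity region exceeds it by at most a doubly logarithmic number of bits, and on some channels it does exceed it by that order (Proposition 4.3).

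Our second result removes the doubly logarithmic gap for the sum capacity of the symmetric channel (Theorem 5.1). The answer differs from the Gaussian one in two ways.

- Very strong interference is harmful, and switching one user off is then optimal to within a constant.
- Near $b=a^{3/4}$ the sum capacity contains a triple logarithm. Attaining it requires a new signalling scheme, and matching it requires a new outer bound.

Both results also hold under average-intensity constraints (Proposition 4.4). We do not obtain a constant gap for the whole region, and we have not tried to optimize the universal constants.

Section II states the model. Section III reduces it to a deterministic channel and explains informally where the extra terms come from. Section IV treats the capacity region, Section V the symmetric sum capacity, and Section VI the generalized degrees of freedom. The longer proofs are in the appendices.

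## II. Problem Formulation

### A. Channel Model

The inputs are $X_1,X_2\in[0,1]$. The channel is memoryless, and receiver $k\in\{1,2\}$ observes

$$Y_k\sim\mathrm{Poisson}(\lambda_k+a_{k1}X_1+a_{k2}X_2).$$

The gains $a_{kj}\ge0$ absorb the peak constraints, and $\lambda_k\ge0$ is the dark current. Transmitter $k$ sends a uniform message to receiver $k$, and the two messages are independent.

The capacity region $\mathscr C$ is the closure of the set of rate pairs achievable with vanishing average error probability. The sum capacity $C_{\rm sum}$ is the maximum of $R_1+R_2$ over $\mathscr C$.

### B. Notations

- Logarithms have base 2. We write $x^+=\max(x,0)$ and $\log^+x=\log\max(x,1)$.
- Whenever $k$ and $j$ denote a user and its interferer, $\{k,j\}=\{1,2\}$.
- The constants in $O(\cdot)$ are absolute. They depend on no channel parameter, input law or block length.
- We write $x\lesssim y$ if $x\le cy$ for an absolute constant $c$, and $x\asymp y$ if $x\lesssim y\lesssim x$.
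- The symbol $\oplus$ denotes the sum of two sets in the plane.

### C. Known Bounds

We use three standard facts. They extend to the present alphabets by the usual quantization argument.

**(F1)** By Fano's inequality, if $(R_1,R_2)\in\mathscr C$, then for some $n$ there are independent, finitely supported $X_1^n,X_2^n$ with $nR_k\le I(X_k^n;Y_k^n)+n$ for both $k$.

**(F2)** For any independent $X_1^n,X_2^n\in[0,1]^n$, the pair $R_k=\frac1nI(X_k^n;Y_k^n)$ lies in the convex set $\mathscr C$ [14].

For nonnegative numbers $\mathsf A_k,\mathsf B_k,\mathsf C_k,\mathsf D_k$, let $\Pi(\mathsf A,\mathsf B,\mathsf C,\mathsf D)$ be the set of nonnegative pairs satisfying, for both $k$,

$$\begin{aligned}R_k&\le \mathsf B_k, & R_1+R_2&\le \mathsf A_k+\mathsf D_j,\\ R_1+R_2&\le \mathsf C_1+\mathsf C_2, & 2R_k+R_j&\le \mathsf A_k+\mathsf D_k+\mathsf C_j.\end{aligned}\tag{1}$$

**(F3)** (Han–Kobayashi region [9], [10], [15, Thm. 6.4].) Let $(U_1,X_1)$ and $(U_2,X_2)$ be conditionally independent given $Q$. Then $\Pi\subseteq\mathscr C$ for

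$$\begin{aligned}\mathsf A_k&=I(X_k,U_j;Y_k|Q), & \mathsf B_k&=I(X_k;Y_k|U_j,Q),\\ \mathsf C_k&=I(X_k,U_j;Y_k|U_k,Q), & \mathsf D_k&=I(X_k;Y_k|U_1,U_2,Q).\end{aligned}$$

**Remark 2.1.** Suppose a nonnegative pair satisfies (1) with every right side increased by $c$. Then $((R_1-c)^+,(R_2-c)^+)\in\Pi$, because each left side either drops by at least $c$ or becomes zero.

## III. A Deterministic View of Shot Noise

### A. The Square-Root Channel

Define

$$N_k(x)=1+\lambda_k+a_{k1}x_1+a_{k2}x_2,\qquad N_k=N_k(X_1,X_2),\qquad V_k=\lfloor\sqrt{N_k}\rfloor .$$

The square root stabilizes the variance of a Poisson variable [16]. So $V_k$ plays the role that the truncated output plays for Gaussian channels [12], [13].

**Lemma 3.1.**

(a) On an interval of length $\Delta$ in $[0,\infty)$ that contains $\nu>0$, the map $x\mapsto\lfloor\sqrt x\rfloor$ takes at most $2+\Delta/\sqrt\nu$ values. Hence, if side information $B$ confines $N_k$ to an interval of length $\Delta(B)$, then
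$$H(V_k|B)\le \mathrm E\log\big(2+\Delta(B)/\sqrt{N_k}\big).$$

(b) The value of $V_k$ confines $N_k$ to an interval of length $2V_k+1\le3\sqrt{N_k}$.

(c) A nonnegative integer-valued $J$ satisfies $H(J)\le\frac14\mathrm EJ+O(1)$.

*Proof.* If the interval is $[x,y]$, then $\sqrt y-\sqrt x\le\Delta/\sqrt y\le\Delta/\sqrt\nu$, which gives (a). Part (b) holds because $N_k\ge1$. For (c), compare the law of $J$ with the law proportional to $2^{-i/4}$ on $i\ge0$. ∎

**Lemma 3.2 (Square-Root Approximation).** Let the inputs be nonnegative, and let $(W,W')-(X_1^n,X_2^n)-Y_k^n$ be a Markov chain. Then

$$\big|I(W;Y_k^n|W')-I(W;V_k^n|W')\big|=O(n).$$

*Proof.* Drop the index $k$. Given the inputs, $Y$ is Poisson with mean $\Lambda=N-1$, so
$$\mathrm E\big(\sqrt{Y+1}-\sqrt N\big)^2\le \mathrm E(Y-\Lambda)^2/N\le1 .$$
Thus $\mathrm E\,|V-\lfloor\sqrt{Y+1}\rfloor|\le2$, and Lemma 3.1(c) gives $H(V|Y)=O(1)$. Therefore $I(W;V^n|W')\le I(W;Y^n|W')+O(n)$.

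For the other direction, put $\Lambda'=(V+1)^2$. Then $0\le\Lambda'-\Lambda\le2(V+1)$, so
$$D\big(\mathrm{Poisson}(\Lambda)\,\|\,\mathrm{Poisson}(\Lambda')\big)\le(\Lambda-\Lambda')^2/\Lambda'\le4\text{ nats}.$$
Since $\Lambda'$ depends only on $V$, this gives $I(X_1^n,X_2^n;Y^n|V^n)=O(n)$. Finally,
$$I(W;Y^n|W')\le I(W;V^n|W')+I(X_1^n,X_2^n;Y^n|V^n).\qquad∎$$

### B. Motivation of Strategies

This subsection is informal, and no proof depends on it.

If each input stays within a factor of two of an agreed amplitude, both noise levels are essentially fixed and the channel behaves like a Gaussian one. This suggests using the power split of [6] while varying the amplitudes according to an agreed schedule. Such a scheme gives up the information that the amplitudes themselves could carry. There are only about $\log\rho$ useful amplitudes, so it gives up at most about $\log\log\rho$ bits.

Some of this information can be recovered. Take direct gains $a$, cross gains $a^{3/4}$ and no dark current, and put $g=\frac14\log a$. Suppose user $k$ has amplitude $2^{-u_k}$. At receiver 1, the binary digits of $X_1$ in positions $u_1$ to $g+u_2$ lie above the interference. Treating interference as noise therefore gives
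$$R_1\approx g-u_1+u_2,\qquad R_2\approx g-u_2+u_1 .$$
The sum does not depend on the amplitudes. User 2 can then send $\log K$ extra bits by hopping among $K$ of them. However, receiver 1 no longer knows where the interference begins, and it loses $\log K$ bits.

User 1 can repair this by forcing some of its digits to zero. We call these empty levels *holes*, as in [17]. Receiver 1 locates the interference by seeing which holes have been filled. A hole in position $q$ has two effects.

- It costs user 1 a bit when $q\le g+u_2$.
- It gives user 2 a bit when it lies above the shot noise at receiver 2, that is, when $q\le g+u_2/2$.

The effects cancel if no hole lies between $g+u_2/2$ and $g+u_2$. So the exponents $u_2$ in use must be geometrically spaced. This allows $K\asymp\log\log a$ amplitudes and a gain of $\log\log\log a$ bits per user.

## IV. Characterization of the Capacity Region

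### A. The Channel at Fixed Amplitudes

For $p\in[0,1]^2$, the number of digits of transmitter $m$ above the noise at receiver $k$ is
$$\ell_{km}(p)=\log^+\frac{a_{km}p_m}{\sqrt{N_k(p)}} .$$
Put

$$\begin{aligned}\mathsf A_k(p)&=\max(\ell_{kk},\ell_{kj}), & \mathsf B_k(p)&=\ell_{kk},\\ \mathsf C_k(p)&=\max(\ell_{kj},\ \ell_{kk}-\ell_{jk}), & \mathsf D_k(p)&=(\ell_{kk}-\ell_{jk})^+ .\end{aligned}$$

Call an input pair $x$ *compatible* with $p$ if $x_k\le p_k$ and $N_k(p)\le3N_k(x)$ for both $k$. Define the quantized signal, the quantized interference and their sum at receiver $k$ by

$$F_k=\Big\lfloor \frac{a_{kk}X_k}{\sqrt{N_k(p)}}\Big\rfloor,\qquad S_j=\Big\lfloor \frac{a_{kj}X_j}{\sqrt{N_k(p)}}\Big\rfloor,\qquad W_k=F_k+S_j .$$

**Lemma 4.1.** Let $(X_1,X_2)$ be almost surely compatible with $p$. Then $H(V_k|W_k)$ and $H(W_k|V_k)$ are $O(1)$, and

$$\begin{aligned}H(W_k)&\le \mathsf A_k(p)+O(1), & H(W_k|S_j)&\le \mathsf B_k(p)+O(1),\\ H(W_k|S_k)&\le \mathsf C_k(p)+O(1), & H(W_k|S_1,S_2)&\le \mathsf D_k(p)+O(1).\end{aligned}\tag{2}$$

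Independent inputs with $X_k$ uniform on $[p_k/2,p_k]$ are compatible with $p$, and they attain all four bounds to within $O(1)$.

*Proof.* See Appendix A. ∎

### B. Capacity Region to within a Doubly Logarithmic Gap

Let
$$\mathscr R=\bigcup_P\ \Pi\big(\mathrm E\,\mathsf A(P),\ \mathrm E\,\mathsf B(P),\ \mathrm E\,\mathsf C(P),\ \mathrm E\,\mathsf D(P)\big),$$
where $P$ ranges over finitely supported random vectors in $[0,1]^2$. Put
$$\rho=\max_{k,m}\frac{a_{km}}{1+\lambda_k},\qquad L=\lceil\log(1+\rho)\rceil .$$

**Theorem 4.2 (Approximate Capacity Region).** There is an absolute constant $c$ such that, for all gains and dark currents,
$$\mathscr R\subseteq\mathscr C\oplus[0,c]^2,\qquad \mathscr C\subseteq\mathscr R\oplus[0,\ \log(L+1)+c]^2 .$$

*Proof.* The details are in Appendix A. For achievability, $P$ is the time-sharing variable, and the common part of each input is the part that the other receiver can resolve. For the converse, we reveal the order of magnitude of every input symbol, which costs each user at most $\log(L+1)$ bits. Lemma 4.1 then turns the channel into a time-varying deterministic channel of El Gamal–Costa type [11], and their argument applies. ∎

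In particular, the gap is constant whenever the gains are bounded by a constant multiple of the dark currents.

### C. Necessity of the Gap

**Proposition 4.3.** For an integer $m\ge1$, let $a_{11}=2^{2m}$, $a_{22}=2^{4m}$, $a_{21}=2^{6m}$ and $a_{12}=\lambda_1=\lambda_2=0$. Then $R_1+R_2\le2m$ throughout $\mathscr R$, but
$$C_{\rm sum}\ge2m+\log m-O(1).$$

*Proof.* See Appendix B. ∎

Here $L=6m+1$. So the term $\log(L+1)$ in Theorem 4.2 is necessary up to a factor of two.

### D. Average-Intensity Constraints

Suppose transmitter $k$ has a peak limit, possibly infinite, and a limit on the average intensity of each codeword. Rescale so that the smaller of its two limits is 1. Let $\mathscr C'$ be the resulting capacity region.

**Proposition 4.4.** $\mathscr C\subseteq\mathscr C'\subseteq\mathscr C\oplus[0,c]^2$ for an absolute constant $c$.

*Proof.* See Appendix B. ∎

## V. Symmetric Sum Capacity to within a Constant

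Let $a_{11}=a_{22}=a$, $a_{12}=a_{21}=b$ and $\lambda_1=\lambda_2=\lambda$. Put $N=1+\lambda+a+b$ and

$$s=\log^+\frac a{\sqrt N},\qquad t=\log^+\frac b{\sqrt N},\qquad s_0=\log^+\frac a{\sqrt{1+\lambda+a}},\qquad r=\log\frac N{1+\lambda}.$$

Thus $s$ and $t$ count the signal and interference digits at full power, and $s_0$ counts the signal digits when the other user is silent. The number $r$ measures the range over which the users can move the noise level. Finally let
$$\Gamma=\log\Big(1+\log\Big(1+\frac r{1+|s-2t|}\Big)\Big).$$

**Theorem 5.1 (Constant Gap to the Sum Capacity).** For all $a,b,\lambda\ge0$ we have $|C_{\rm sum}-\overline C|=O(1)$, where
$$\overline C=\max\Big\{s_0,\ \min\big\{2s,\ \ \max(s,t)+(s-t)^+,\ \ 2\max(t,\ s-t+\Gamma)\big\}\Big\}.$$

We prove the theorem from the two lemmas below.

### A. Outer Bounds

**Lemma 5.2.** The symmetric channel satisfies

$$C_{\rm sum}\le\max(s_0,2s)+O(1),\tag{3}$$
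$$C_{\rm sum}\le\max(s,t)+(s-t)^++O(1),\tag{4}$$
$$C_{\rm sum}\le2\max(t,\ s-t+\Gamma)+O(1).\tag{5}$$

*Proof.* The details are in Appendix C. Simply revealing the amplitudes would cost a double logarithm, so each bound handles them differently.

In (3), their entropy is paid for by the rate that is lost at reduced power.

In (4), a genie gives one receiver the other user's input and output, as in the Z-channel bound of [17]. The random noise levels cancel when the two versions of this bound are averaged.

In (5), we use a resampled copy of the interference, a device from [7]. The new step is to resample the other user's codeword conditionally on a coarse, geometrically spaced description of its amplitudes. The entropy of that description produces $\Gamma$. ∎

### B. Amplitude Hopping with Holes

**Lemma 5.3.** There is an absolute constant $\Gamma_0$ such that, if $b\le a$, $t>0$ and $\Gamma\ge\Gamma_0$, then
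$$C_{\rm sum}\ge2(s-t+\Gamma)-O(1).$$

*Proof.* See Appendix D, which makes the scheme of Section III-B precise. Both receivers treat interference as noise. ∎

### C. Proof of Theorem 5.1

The minimum of the three expressions in Lemma 5.2 is at most $\overline C$. This proves the converse.

For achievability, let $\overline C_0$ denote $\overline C$ with $\Gamma$ replaced by zero. The choice $P=(1,0)$ shows that $(s_0,0)\in\mathscr R$. The choice $P=(1,1)$ shows that $(R,R)\in\mathscr R$ for
$$2R=\min\{2s,\ \max(s,t)+(s-t)^+,\ 2\max(t,s-t)\}.$$
Theorem 4.2 therefore gives $C_{\rm sum}\ge\overline C_0-O(1)$.

If $b>a$ or $t=0$, the third term of the minimum is never below the second, so $\overline C=\overline C_0$. The same equality holds if $s-t+\Gamma\le t$. If $\Gamma<\Gamma_0$, then $\overline C\le\overline C_0+2\Gamma_0$. In the remaining case $\overline C\le\max\{s_0,\,2(s-t+\Gamma)\}$, and Lemma 5.3 applies. ∎

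## VI. Generalized Degrees of Freedom

Fix $\lambda$, let $b=a^\beta$, and let $a\to\infty$. A single link has capacity $\frac12\log a$ up to a bounded term. So the fraction of that capacity available to each user is
$$d(\beta)=\lim_{a\to\infty}\frac{C_{\rm sum}}{\log a}.$$

**Corollary 6.1.** The limit exists and is given by the following table.

| $\beta$ | $[0,\frac12]$ | $[\frac12,\frac34]$ | $[\frac34,\frac56]$ | $[\frac56,1]$ | $[1,\frac43]$ | $[\frac43,\frac32]$ | $[\frac32,\infty)$ |
|---|---|---|---|---|---|---|---|
| $d(\beta)$ | $1$ | $2-2\beta$ | $2\beta-1$ | $\frac32-\beta$ | $\frac\beta2$ | $2-\beta$ | $\frac12$ |

For each $\beta\ne\frac34$, the difference $C_{\rm sum}-d(\beta)\log a$ stays bounded. For $\beta=\frac34$ and all large $a$,
$$C_{\rm sum}=\tfrac12\log a+2\log\log\log a+O(1).$$

*Proof.* The following expressions hold up to bounded terms. In all cases $s_0=\frac12\log a$. For $\beta\le1$ we have $s=\frac12\log a$, $t=(\beta-\frac12)^+\log a$ and $r=\log a$. For $\beta\ge1$ we have $s=(1-\frac\beta2)^+\log a$, $t=\frac\beta2\log a$ and $r=\beta\log a$.

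Hence $\Gamma$ stays bounded unless $\beta=\frac34$. At $\beta=\frac34$ we have $s-2t\to0$, so $\Gamma-\log\log\log a\to0$. Now substitute in Theorem 5.1. ∎

Between $\beta=\frac12$ and $\beta=1$, the curve is the weak-interference part of the Gaussian "W" [6]. Beyond $\beta=1$ it rises only to $\frac23$ and then falls back to $\frac12$. A receiver can decode a very strong interferer, but the interferer's shot noise remains.

## Appendix A. Proof of Lemma 4.1 and Theorem 4.2

### A. Proof of Lemma 4.1

We have $N_k=1+\lambda_k+\sqrt{N_k(p)}\,(W_k+\theta)$ for some $\theta\in[0,2)$. Compatibility gives $N_k\le N_k(p)\le3N_k$. By Lemma 3.1(a) and (b), each of $V_k$ and $W_k$ leaves only $O(1)$ possible values for the other.

Next, $0\le F_k\le2^{\ell_{kk}}$ and $0\le S_j\le2^{\ell_{kj}}$. The value of $S_k$ confines $X_k$ to an interval of length at most $p_k2^{-\ell_{jk}}$. It therefore confines $F_k$ to an interval of length at most $1+2^{\ell_{kk}-\ell_{jk}}$. Counting the possible values of the integer $F_k+S_j$ gives (2).

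For the uniform inputs, $N_k(p)\le2N_k$, so they are compatible with $p$. No value of $F_k$ has probability above $2^{1-\ell_{kk}}$, and no value of $S_j$ has probability above $2^{1-\ell_{kj}}$. Hence
$$H(F_k)\ge\ell_{kk}-1,\qquad H(S_j)\ge\ell_{kj}-1,\qquad H(F_k|S_k)\ge H(F_k)-H(S_k)\ge\ell_{kk}-\ell_{jk}-2 .$$
Since $(F_k,S_k)$ is independent of $S_j$,

$$\begin{aligned}H(W_k)&\ge\max\{H(F_k),H(S_j)\}, & H(W_k|S_j)&=H(F_k),\\ H(W_k|S_k)&\ge\max\{H(F_k|S_k),H(S_j)\}, & H(W_k|S_1,S_2)&=H(F_k|S_k).\end{aligned}$$

These are the matching lower bounds. ∎

### B. Achievability in Theorem 4.2

Apply (F3) with $Q=P$. Given $P$, let the inputs be independent with $X_k$ uniform on $[P_k/2,P_k]$, and let $U_k=S_k$.

By Lemmas 3.2 and 4.1, replacing $Y_k$ by $W_k$ changes each mutual information in (F3) by $O(1)$. The variable $W_k$ is a function of $(X_k,U_j,Q)$. So the four informations become the four entropies in (2), conditioned on $P$. By Lemma 4.1 these are within $O(1)$ of $\mathrm E\,\mathsf A_k(P),\dots,\mathrm E\,\mathsf D_k(P)$. Remark 2.1 gives $\mathscr R\subseteq\mathscr C\oplus[0,c]^2$.

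### C. Converse in Theorem 4.2

Take $X_1^n,X_2^n$ from (F1). Let $P_{k,i}$ be the smallest of $1,\frac12,\dots,2^{-L}$ that is at least $X_{k,i}$, and write $P_i=(P_{1,i},P_{2,i})$.

For each transmitter $m$, either $P_{m,i}<2X_{m,i}$ or $P_{m,i}=2^{-L}$. In both cases $a_{km}P_{m,i}\le2a_{km}X_{m,i}+1+\lambda_k$. So the input pair at time $i$ is compatible with $P_i$. Define $S_{k,i}$ and $W_{k,i}$ using $p=P_i$.

Each $P_k^n$ is a function of $X_k^n$, so the two inputs remain independent given $P^n$. By Lemmas 3.2 and 4.1,
$$I(X_k^n;Y_k^n)\le H(P_k^n)+I(X_k^n;Y_k^n|P^n)\le n\log(L+1)+nI_k+O(n),$$
where
$$I_k=\tfrac1nI(X_k^n;W_k^n|P^n)=\tfrac1nH(W_k^n|P^n)-\sigma_j,\qquad \sigma_j=\tfrac1nH(S_j^n|P^n).$$

Let $P$ be $P_i$ at a uniformly random time $i$. We bound $H(W_k^n|P^n)$ in four ways, by first describing nothing, $S_j^n$, $S_k^n$, or both. Applying (2) letter by letter gives, up to $O(1)$,

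$$\begin{aligned}I_k&\le \mathrm E\,\mathsf A_k(P)-\sigma_j, & I_k&\le \mathrm E\,\mathsf B_k(P),\\ I_k&\le \mathrm E\,\mathsf C_k(P)+\sigma_k-\sigma_j, & I_k&\le \mathrm E\,\mathsf D_k(P)+\sigma_k .\end{aligned}$$

In each combination that appears in (1), the terms $\sigma_1$ and $\sigma_2$ cancel. So $(I_1,I_2)$ satisfies (1) up to $O(1)$. Remark 2.1 completes the proof. ∎

## Appendix B. Proof of Propositions 4.3 and 4.4

### A. Proof of Proposition 4.3

For every $p$,
$$\ell_{11}\le\log^+(2^m\sqrt{p_1}),\qquad \ell_{22}\le\min\{2m,\ \log(2^m/\sqrt{p_1})\}.$$
Hence $\mathsf B_1+\mathsf B_2\le2m$, which proves the first claim.

For the second, let $J$ be uniform on $\{0,\dots,m-1\}$. Let $X_1$ be uniform on $(2^{-J-1},2^{-J}]$, and let $X_2$ be independent and uniform on $[\frac12,1]$. Given $J$, Lemma 4.1 applies with $p=(2^{-J},1)$. Up to $O(1)$,
$$\ell_{11}=m-J/2,\qquad\ell_{22}=m+J/2,\qquad\ell_{21}=3m-J/2 .$$
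The output $V_1$ is a function of $X_1$, and $V_1^2\asymp2^{2m-J}$, so $H(J|V_1)=O(1)$. Lemmas 3.2 and 4.1 now give, up to $O(1)$,
$$I(X_1;Y_1)=\log m+m-\tfrac12\mathrm EJ,\qquad I(X_2;Y_2|X_1)=m+\tfrac12\mathrm EJ,\qquad I(X_1,X_2;Y_2)\ge\tfrac52m .$$
With $U_1=X_1$ and with $U_2$ and $Q$ constant, (F3) reduces to the requirement that these three informations bound $R_1$, $R_2$ and $R_1+R_2$ respectively. Since $\frac52m\ge2m+\log m-O(1)$, the claim follows. ∎

### B. Proof of Proposition 4.4

The first inclusion is immediate. For the second, take inputs given by Fano's inequality for a point of $\mathscr C'$. Every codeword has average at most 1.

Let $G_{k,i}=\lceil\log^+X_{k,i}\rceil$. Since $G_{k,i}\le X_{k,i}$, we have $\sum_iG_{k,i}\le n$. Lemma 3.1(c) gives $H(G_k^n)=O(n)$.

Put $G=(G_1^n,G_2^n)$, $M_i=\max(G_{1,i},G_{2,i})$ and $X'_{k,i}=2^{-M_i}X_{k,i}\in[0,1]$. Use primes for the quantities produced by these inputs. Given $G$, the two primed inputs are independent, and each determines its unprimed version.

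By Lemma 3.1(b), $(V'_{k,i},G)$ confines $N_{k,i}$ to an interval of length at most $3\cdot2^{M_i}\sqrt{N'_{k,i}}$. Also $N_{k,i}\ge N'_{k,i}$. So Lemma 3.1(a) gives
$$H(V_k^n|V_k'^n,G)\le\sum_i\mathrm E\log(2+3\cdot2^{M_i})=O(n).$$
Using Lemma 3.2 twice,
$$I(X_k^n;Y_k^n)\le H(G_k^n)+I(X_k^n;Y_k^n|G)\le I(X_k'^n;Y_k'^n|G)+O(n).$$
By (F2), the pair $\frac1nI(X_k'^n;Y_k'^n|G)$, $k=1,2$, lies in $\mathscr C$. ∎

## Appendix C. Proof of Lemma 5.2

By (F1) and Lemma 3.2, it suffices to bound
$$\Sigma=I(X_1^n;V_1^n)+I(X_2^n;V_2^n)$$
for independent, finitely supported inputs. We drop the time index in single-letter estimates.

**(1) Bound (3).** Independence gives
$$\Sigma\le\sum_i\big[H(V_{1,i}|X_{2,i})+H(V_{2,i}|X_{1,i})\big].$$
Put
$$M_k=V_k-\big\lfloor\sqrt{1+\lambda+bX_j}\big\rfloor,\qquad\mu_k=aX_k/\sqrt{N_k}.$$
Then $H(V_k|X_j)\le H(M_k)$, and $0\le M_k\le1+\mu_k\le1+2^{s_0}$.

If $b\le a$, then $s_0\le s+\frac12$. Hence
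$$\Sigma\le n\,(2s+O(1)).\tag{6}$$

Now let $b>a$. Condition on which of $\mu_1,\mu_2$ exceed 1, at a cost of $O(1)$ bits. If one of them does not, the conditional entropies of $M_1$ and $M_2$ sum to at most $s_0+O(1)$.

On the event that both exceed 1, put $J_k=\lfloor\log(1/X_k)\rfloor$. The pair $(J_1,J_2)$ determines each $\mu_k$ to within a constant factor. So, conditionally on this event,
$$H(M_1)+H(M_2)\le2H(J_1,J_2)+\mathrm E\log(\mu_1\mu_2)+O(1).$$
Since $N_k\ge(1+\lambda+b)X_j\ge NX_j/2$,
$$\log(\mu_1\mu_2)\le\log\Big(\frac{2a^2}N\sqrt{X_1X_2}\Big)\le2s+1-\tfrac12(J_1+J_2).$$
Lemma 3.1(c) gives $2H(J_1,J_2)\le\frac12\mathrm E(J_1+J_2)+O(1)$. The total on this event is therefore at most $2s+O(1)$, and (3) follows.

**(2) Bound (4).** If $b\le a$ and $t=0$, this is (6). So assume $b>0$. We have
$$\Sigma\le I(X_1^n;V_1^n)+I(X_2^n;V_1^n,V_2^n|X_1^n)=H(V_1^n)+H(V_2^n|V_1^n,X_1^n).$$
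The variable $N_1$ lies in an interval of length $a+b$ ending at $N$. So $H(V_1)\le\max(s,t)+2$.

The pair $(V_1,X_1)$ confines $X_2$ to an interval of length at most $3\sqrt{N_1}/b$. Hence
$$H(V_2|V_1,X_1)\le \mathrm E\log\Big(2+3\,\frac ab\sqrt{N_1/N_2}\Big).\tag{7}$$

If $b>a$, then $aN_1\le bN_2$. The right side of (7) is $O(1)$, and (4) follows.

If $b\le a$ and $t>0$, then $bN_2\le aN_1$ and $\log(a/b)=s-t$. The right side of (7) is at most
$$s-t+\tfrac12\mathrm E\log(N_1/N_2)+O(1).$$
Average the resulting bound on $\Sigma$ with the one obtained by exchanging the users. The terms $\mathrm E\log(N_1/N_2)$ cancel, and (4) follows.

**(3) Bound (5).** If $b>a$ or $t=0$, then (5) follows from (4). So assume $b\le a$ and $t>0$, and put
$$g=\log(a/b)=s-t,\qquad\delta=g-t=s-2t .$$
Write $\Sigma=\Phi_1+\Phi_2$, where $\Phi_k=H(V_k^n)-H(V_j^n|X_j^n)$. We bound $\Phi_1$.

*Amplitude classes.* Let $v_0=0$ and $v_{l+1}=\frac32v_l+1+\delta^+$. Let $K$ be the least index with $v_K\ge r$. The *class* of $x\in[0,1]$ is the largest $l\le K$ with $x\le2^{-v_l}$. Every $x$ of class $l$ satisfies
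$$x\le2^{-v_l},\qquad1+\lambda+ax\ge\tfrac12N2^{-v_{l+1}}.\tag{8}$$
For $l<K$, the second inequality follows from $x>2^{-v_{l+1}}$ and $1+\lambda+a\ge N/2$. For $l=K$, it follows from $1+\lambda=N2^{-r}$.

*The resampled interference.* Let $J^n$ be the sequence of classes of $X_2^n$. Draw $\tilde X_2^n$ from the conditional law of $X_2^n$ given $J^n$, conditionally independently of $(X_1^n,X_2^n)$. Put
$$\tilde N_i=1+\lambda+a\tilde X_{2,i}+bX_{1,i},\qquad\tilde V_i=\lfloor\sqrt{\tilde N_i}\rfloor .$$
The pair $(X_1^n,\tilde X_2^n)$ has the same law as $(X_1^n,X_2^n)$. So $H(\tilde V^n|\tilde X_2^n)=H(V_2^n|X_2^n)$.

Moreover, $J^n$ is a function of $\tilde X_2^n$, and $V_1^n$ is independent of $\tilde X_2^n$ given $J^n$. Therefore
$$H(V_1^n)\le H(J^n)+H(V_1^n|\tilde X_2^n)\le H(J^n)+H(\tilde V^n|\tilde X_2^n)+H(V_1^n|\tilde V^n,\tilde X_2^n).$$
It follows that
$$\Phi_1\le\sum_i\big[H(J_i)+H(V_{1,i}|\tilde V_i,\tilde X_{2,i})\big].\tag{9}$$

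*One letter.* The pair $(\tilde V,\tilde X_2)$ confines $aX_1$ to an interval of length at most $3\cdot2^g\sqrt{\tilde N}$. It also confines $bX_2$ to $[0,b2^{-v_J}]$. So it confines $N_1$ to an interval of length at most $3\Delta$, where
$$\Delta=2^g\sqrt{\tilde N}+b2^{-v_J}\ge1 .$$
From $N_1\le2^g\tilde N+bX_2$ we get $\sqrt{N_1}\le2^g\sqrt{\tilde N}+1+bX_2\le2\Delta$. Lemma 3.1(a) then gives
$$H(V_1|\tilde V,\tilde X_2)\le \mathrm E\log\big(7\Delta/\sqrt{N_1}\big).$$

By (8), $b=2^t\sqrt N\lesssim2^{t+v_{J+1}/2}\sqrt{\tilde N}$. The recursion for $v_l$ gives
$$t+\tfrac12v_{l+1}-v_l=t+\tfrac12(1+\delta^+)-\tfrac14v_l\le\max(t,g)+\tfrac12-\tfrac14v_l .$$
Hence $\Delta\lesssim\omega_J\sqrt{\tilde N}$, where $\omega_l=2^g+2^{\max(t,g)-v_l/4}$.

Jensen's inequality gives $H(J)+\mathrm E\log\omega_J\le\log\sum_l\omega_l$. Since $\tilde N$ has the law of $N_2$, each term of (9) is at most
$$\log\sum_{l=0}^K\omega_l+\tfrac12\mathrm E\log(N_2/N_1)+O(1).\tag{10}$$

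*Counting the classes.* Since $v_l\ge l$, we have $\sum_l\omega_l\lesssim2^t+(K+1)2^g$. Since $v_l\ge(1+\delta^+)(3/2)^{l-1}$ for $l\ge1$,
$$K+1\lesssim1+\log\Big(1+\frac r{1+\delta^+}\Big).$$
If $\delta\ge0$, this says $K+1\lesssim2^\Gamma$. If $\delta<0$, it gives $K+1\lesssim2^\Gamma+\log(1+|\delta|)\lesssim2^\Gamma+2^{t-g}$. In both cases
$$\sum_l\omega_l\lesssim2^t+2^{g+\Gamma}.$$

Add (10) to the corresponding bound for $\Phi_2$. The terms $\mathrm E\log(N_2/N_1)$ cancel, and we obtain $\Sigma\le n\,(2\max(t,g+\Gamma)+O(1))$. ∎

## Appendix D. Proof of Lemma 5.3

As in Appendix C, put $g=\log(a/b)=s-t$ and $\delta=g-t$.

### A. Description of the Strategy

*Amplitudes.* Let $u_0=\lceil2+|\delta|\rceil$ and $u_l=4^lu_0$. Let $K$ be the largest $l$ with $u_l\le\min(g,t,r)$.

We check that $K$ is large enough. Taking $\Gamma_0\ge1$ forces $r\ge1$. Then $a\ge N/4$, and so $s\ge\frac12\log N-2\ge\frac r2-2$. Since $\min(g,t)=(s-|\delta|)/2$, we get $\min(g,t,r)\ge\frac r4-\frac{u_0}2$. Using $u_0\le3(1+|\delta|)$,
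$$\frac{\min(g,t,r)}{u_0}\ge\frac r{12(1+|\delta|)}-\frac12 .$$
So if $\Gamma_0$ is a large enough absolute constant, then $K\ge1$ and
$$\log K\ge\Gamma-O(1).\tag{11}$$

*Holes.* For $1\le l\le K$ define the integers
$$z_l=\lfloor t\rfloor+u_l/2,\qquad m_l=\lfloor g\rfloor+u_l,\qquad z_*=\lfloor g\rfloor+\lfloor t\rfloor .$$
The holes will be at $z_1<\dots<z_K$. Position $m_l$ is where an interferer of amplitude $2^{-u_l}$ starts to overlap the desired signal.

From $8\le u_1\le u_K\le\min(\lfloor g\rfloor,\lfloor t\rfloor)$ we get
$$u_K+1\le\lfloor t\rfloor+1<z_1,\qquad z_K\le z_*,\qquad u_K+1<m_l\le z_*\le s .\tag{12}$$
From $|\lfloor g\rfloor-\lfloor t\rfloor|<u_0$ we get, for $1\le h,l\le K$,
$$z_h\le m_l\iff h\le l .\tag{13}$$
Indeed, if $h\le l$ then $m_l-z_h>u_l/2-u_0>0$, and if $h>l$ then $z_h-m_l>u_l-u_0>0$.

*Input law.* Each user independently draws $J_k$ uniformly from $\{1,\dots,K\}$ and sets
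$$X_k=2^{-u_{J_k}-1}+\sum_{\substack{q>u_{J_k}+1\\ q\notin\{z_1,\dots,z_K\}}}\xi_{k,q}\,2^{-q},$$
where the $\xi_{k,q}$ are independent fair bits. Then $X_k\in[2^{-u_{J_k}-1},2^{-u_{J_k}}]$, so $X_k$ determines $J_k$.

Let $[X]_q$ denote the part of this expansion up to position $q$. Given $J_k=i$ and $q\ge u_i+1$, the variable $[X_k]_q$ is uniform on a set of
$$2^{\,q-u_i-1-\#\{h:\ z_h\le q\}}\tag{14}$$
multiples of $2^{-q}$. The remainder $X_k-[X_k]_q$ is independent of it and lies in $[0,2^{-q}]$.

### B. Analysis

By (F2) with $n=1$, Lemma 3.2, symmetry and (11), it suffices to prove
$$H(V_1)-H(V_1|X_1)\ge g+\log K-O(1).\tag{15}$$

Condition on $(J_1,J_2)=(i,l)$. Since $u_i\le\min(g,r)$, each of $1+\lambda$, $aX_1$ and $b$ is at most $N2^{-u_i}$. Also $aX_1\ge N2^{-u_i}/8$. So
$$N_1\asymp N2^{-u_i},\qquad\frac a{\sqrt{N_1}}\asymp2^{s+u_i/2},\qquad\frac b{\sqrt{N_1}}\asymp2^{z_i}.\tag{16}$$

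**(1) Entropy of the interference.** By (16) and Lemma 3.1(a), the pair $(X_1,[X_2]_{z_i})$ leaves only $O(1)$ possible values of $V_1$. By (14), $[X_2]_{z_i}$ has conditional entropy $z_i-u_l-1-i$. Describing $J_2$ as well and averaging gives
$$H(V_1|X_1)\le\log K+\mathrm E\big[t+\tfrac12u_{J_1}-u_{J_2}-J_1\big]+O(1).\tag{17}$$

**(2) The conditional law of the output.** Put $\eta_{il}=s-\frac12u_i-l$. Let $\mathcal V_{il}$ be the support of $V_1$ given $(J_1,J_2)=(i,l)$. We claim that
$$|\mathcal V_{il}|\lesssim2^{\eta_{il}},\qquad\max_v\Pr\{V_1=v\mid J_1=i,J_2=l\}\lesssim2^{-\eta_{il}}.\tag{18}$$

Write $N_1=1+\lambda+aZ$, where
$$Z=X_1+2^{-g}X_2=[X_1]_{m_l}+T .$$
The remainder $T$ is independent of $[X_1]_{m_l}$ and lies in $[0,2^{1-m_l}]$. By (13) and (14), $[X_1]_{m_l}$ is uniform on $2^{m_l-u_i-1-l}$ multiples of $2^{-m_l}$.

By (16), Lemma 3.1(a) and $m_l\le s$, each of these multiples gives rise to $\lesssim2^{s+u_i/2-m_l}$ values of $V_1$. This proves the first part of (18).

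For the second part we bound the density of $Z$. There are no holes beyond $z_*$, so $U=X_1-[X_1]_{z_*}$ is uniform on $[0,2^{-z_*}]$. The density of $U+2^{-g}X_2$ at any point is therefore $2^{z_*}$ times the probability that $X_2$ lies in a certain interval of length $2^{g-z_*}\le2^{1-\lfloor t\rfloor}$.

By (12) and (14), $[X_2]_{\lfloor t\rfloor+1}$ is uniform on $2^{\lfloor t\rfloor-u_l}$ multiples of $2^{-\lfloor t\rfloor-1}$. So that probability is $\lesssim2^{u_l-t}$, and $U+2^{-g}X_2$ has density $\lesssim2^{m_l}$. The same bound holds for $T$, which is obtained by adding the independent variable $[X_1]_{z_*}-[X_1]_{m_l}$.

At most three values of $[X_1]_{m_l}$ contribute to the density of $Z$ at any point. That density is therefore
$$\lesssim2^{m_l}\cdot2^{-(m_l-u_i-l)}=2^{u_i+l}.$$
By Lemma 3.1(b) and (16), each value of $V_1$ confines $Z$ to an interval of length $\lesssim2^{-s-u_i/2}$. Multiplying the last two bounds proves the second part of (18).

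**(3) The output reveals both amplitudes.** By (16), $V_1$ determines $u_{J_1}$ to within $O(1)$. So $H(J_1|V_1)=O(1)$.

Given $J_1=i$, let $\hat J$ be the largest $l$ with $V_1\in\mathcal V_{il}$. Then $\hat J\ge J_2$ almost surely. By (18), for $0\le d\le K-l$,
$$\Pr\{\hat J=l+d\mid J_1=i,J_2=l\}\lesssim|\mathcal V_{i,l+d}|\,2^{-\eta_{il}}\lesssim2^{-d}.$$
Hence $\mathrm E(\hat J-J_2)=O(1)$, and Lemma 3.1(c) gives $H(J_2|V_1,J_1)=O(1)$. Combining this with (18),
$$H(V_1)\ge H(J_1,J_2)+H(V_1|J_1,J_2)-O(1)\ge2\log K+\mathrm E\big[s-\tfrac12u_{J_1}-J_2\big]-O(1).\tag{19}$$

Subtract (17) from (19). Since $J_1$ and $J_2$ have the same law, all terms involving them cancel. What remains is $s-t+\log K-O(1)$, which is (15). ∎
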